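\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{DEF}[THM]{Definition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Seymour's Exact Conjecture for Multigraphs\\ of Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a multigraph with $n$ vertices and maximum degree $\Delta$. We call $G$ \emph{elementary} if its chromatic index equals its fractional chromatic index rounded up. Seymour's Exact Conjecture, which contains the Four Color Theorem, asserts that every planar multigraph is elementary. In this paper we prove it for $\Delta\ge 9n^{5/2}$, without using the Four Color Theorem. More generally, if $\Delta\ge 16n^{5/2}$, then $G$ is elementary or has a $P^*$ minor, where $P^*$ is the Petersen graph with one vertex deleted. The exception $P^*$ is needed for every $\Delta\ge3$. For $r\ge 25n^{5/2}$ we also prove the conjecture of Lov\'asz that every $r$-graph with no Petersen minor is $r$-edge-colorable. We do not settle either conjecture for smaller degrees.
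\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, a \emph{graph} is simple, and a \emph{multigraph} may have parallel edges but no loops. Let $G$ be a multigraph with maximum degree $\Delta(G)=\Delta$. Its \emph{underlying graph} is obtained by keeping one edge from each parallel class. The \emph{chromatic index} $\chi'(G)$ is the least number of matchings that partition $E(G)$.

A matching has at most $(|X|-1)/2$ edges inside a vertex set $X$ of odd size. Hence $\chi'(G)$ is at least the \emph{density}
\[
\omega(G)=\max\Big\{\frac{2|E(G[X])|}{|X|-1}\,:\, X\subseteq V(G),\ |X|\ge 3 \text{ and odd}\Big\},
\]
which is taken to be zero if $|V(G)|\le 2$. By Edmonds' matching polytope theorem~\cite{Edmonds}, the \emph{fractional chromatic index} of $G$ is $\chi'_f(G)=\max\{\Delta,\omega(G)\}$. We call $G$ \emph{elementary} if $\chi'(G)=\lceil\chi'_f(G)\rceil$.

The Goldberg--Seymour Conjecture, proved by Chen, Jing and Zang~\cite{CJZ}, shows that a multigraph that is not elementary has $\omega(G)\le\Delta$ and $\chi'(G)=\Delta+1$. The remaining problem is to say when this happens. The standard examples come from the Petersen graph $P$ and from the graph $P^*$ obtained by deleting one of its vertices. Cao, Chen, Jing and Shan~\cite{CCJS} completed the proof of the Core Conjecture of Hilton and Zhao. It implies that $P^*$ is the only exception among connected graphs with $\Delta\ge 3$ whose vertices of degree $\Delta$ induce a subgraph of maximum degree at most two. They name two further targets for this line of work: the Overfull Conjecture, which Chen, Folz and Shan~\cite{CFS} have since proved for large graphs, and the following.

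\begin{CON}[Seymour's Exact Conjecture~\cite{Seymour81}]\label{con:exact}
Every planar multigraph is elementary.
\end{CON}

An \emph{$r$-graph} is an $r$-regular multigraph in which at least $r$ edges leave every vertex set of odd size. An $r$-graph has $\chi'_f=r$, and for these multigraphs planarity is expected to be more than is needed.

\begin{CON}[Lov\'asz~\cite{Lovasz}; see~\cite{Schrijver}]\label{con:lovasz}
Every $r$-graph with no Petersen minor has chromatic index $r$.
\end{CON}

Each of these conjectures implies the Four Color Theorem. Conjecture~\ref{con:exact} holds for series-parallel multigraphs~\cite{Seymour90}, and more generally for multigraphs with neither a $K_{3,3}$ minor nor a $K_5-e$ minor~\cite{Marcotte}. It also holds for multigraphs with at most eight vertices~\cite{PT}. For planar $r$-graphs, the published proofs cover $r\le 8$ and rest on the Four Color Theorem; see~\cite{CES} and the references there. The case $r=3$ of Conjecture~\ref{con:lovasz} is Tutte's three-edge-coloring conjecture, whose computer-assisted proof was recently completed by Inoue et al.~\cite{Apex}. The multigraph form of the overfull theorem in~\cite{CFS} assumes that $\Delta$ is at least a constant times the product of the order and the largest edge multiplicity, which is a strong restriction for planar multigraphs.

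We prove both conjectures whenever the maximum degree is polynomially large in the order. No assumption is made on the individual multiplicities or on the minimum degree.

\begin{THM}\label{thm:main}
Let $G$ be a multigraph with $n$ vertices and maximum degree $\Delta$.
\begin{enumerate}[(i)]
\item If $G$ is planar and $\Delta\ge 9n^{5/2}$, then $G$ is elementary.
\item If $G$ has no $P^*$ minor and $\Delta\ge 16n^{5/2}$, then $G$ is elementary.
\item If $G$ is a $\Delta$-graph with no Petersen minor and $\Delta\ge 25n^{5/2}$, then $\chi'(G)=\Delta$.
\end{enumerate}
\end{THM}

In particular, each planar graph is the underlying graph of at most finitely many counterexamples to Conjecture~\ref{con:exact}. The minor-closed classes with this finiteness property can be described exactly, and the answer is the exceptional graph of the Core Conjecture.

\begin{COR}\label{cor:char}
For a minor-closed class $\mathcal H$ of graphs, the following are equivalent.
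\begin{enumerate}[(a)]
\item Each $H\in\mathcal H$ is the underlying graph of only finitely many multigraphs that are not elementary.
\item $P^*\notin\mathcal H$.
\end{enumerate}
\end{COR}

Theorem~\ref{thm:main} falls short of the two conjectures. Its hypothesis forces parallel edges, so it says nothing about simple planar graphs, and it does not give a new proof of the Four Color Theorem. Within its range, however, the proof uses neither the Four Color Theorem nor a computer.

The idea is as follows. When $\Delta$ is large, an optimal fractional edge coloring gives a large weight to a single matching $M$. We describe all the other color classes by how they differ from $M$. After one new vertex is added, these differences become cycles, and rounding the fractional coloring becomes a question about covering a weighted graph by cycles. Alspach, Goddyn and Zhang~\cite{AGZ} answered that question for graphs with no Petersen minor. The new cycles are then placed in the spare copies of $M$.

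The theorem of~\cite{AGZ} is the deep ingredient here, and several related ideas have appeared before. Goddyn~\cite{Goddyn} treats cycle covers and edge colorings side by side as questions about Hilbert bases. M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa~\cite{MMMZ} study the effect of adding copies of a perfect matching to a cubic graph. Planar $r$-graphs are related by duality to cut polytopes~\cite{Lee}, and the analogous integrality questions for cuts are studied in~\cite{FG,LM}. Separating the integer and fractional parts of the weights, as we do in Section~\ref{sec:main}, is a standard device in the theory of Hilbert bases.

\section{Main Theorems}\label{sec:main}

In this section we derive Theorem~\ref{thm:main} and Corollary~\ref{cor:char} from Theorems~\ref{thm:thicken} and~\ref{thm:petersen}, whose proofs are given later. We first fix notation and quote two results.

Let $H$ be a graph. For $F\subseteq E(H)$, let $\one_F\in\mathbb R^{E(H)}$ be the incidence vector of $F$. For $x\in\mathbb R^{E(H)}$, put $x(F)=\sum_{f\in F}x(f)$. We write $E_H(v)$ for the set of edges at a vertex $v$.

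A multigraph $G$ with underlying graph $H$ is recorded by its \emph{multiplicity vector} $x\in\mathbb Z^{E(H)}$. Then $\chi'(G)\le k$ if and only if $x$ is a sum of $k$ incidence vectors of matchings of $H$. The empty matching and repeated matchings are allowed.

For $S\subseteq V(H)$, let $H^S$ be the graph obtained from $H$ by adding a new vertex $a$ and joining it to every vertex of $S$.

\begin{LEM}[Edmonds~\cite{Edmonds}]\label{lem:edmonds}
Let $G$ be a multigraph with underlying graph $H$ and multiplicity vector $x$, and let $k>0$. Then $\max\{\Delta(G),\omega(G)\}\le k$ if and only if $x/k$ is a convex combination of incidence vectors of matchings of $H$.
\end{LEM}

\begin{LEM}[Hendrey and Wood~\cite{HW}]\label{lem:HW}
A graph with $n\ge2$ vertices and no Petersen minor has at most $5n-9$ edges.
\end{LEM}

The first auxiliary theorem says that a fractional edge coloring can be made integral by adding copies of one matching. It has no hypothesis on the maximum degree, and the added matching need not occur in the fractional coloring.

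\begin{THM}\label{thm:thicken}
Let $H$ be a graph with $n$ vertices, and let $S\subseteq V(H)$ be such that $H^S$ has no Petersen minor. Let $M,N_1,\ldots,N_p$ be matchings of $H$, each covering $V(H)\setminus S$. Let $\mu_1,\ldots,\mu_p\ge0$ be real numbers such that
\[
j=\sum_{i=1}^p\mu_i \qquad\text{and}\qquad z=\sum_{i=1}^p\mu_i\one_{N_i}
\]
are both integral. Then for every integer $t\ge j(\sqrt n-1)$, the vector $z+t\one_M$ is a sum of $j+t$ incidence vectors of matchings of $H$.
\end{THM}

The second shows that the excluded minors in Theorem~\ref{thm:main} cannot be omitted. The examples are well known.

\begin{THM}\label{thm:petersen}
For every $r\ge3$, there is an $r$-graph with underlying graph $P$ that is not elementary. There is also a multigraph with maximum degree $r$ and underlying graph $P^*$ that is not elementary.
\end{THM}

All three parts of Theorem~\ref{thm:main} follow from one statement.

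\begin{THM}\label{thm:general}
Let $G$ be a multigraph whose underlying graph $H$ has $n$ vertices and $m\ge1$ edges. Let $k\ge\chi'_f(G)$ be an integer, and let $S$ be the set of vertices of degree less than $k$ in $G$. If $H^S$ has no Petersen minor and
\[
k\ge m(m+1)\sqrt n,
\]
then $\chi'(G)\le k$.
\end{THM}

\begin{proof}
Let $x\in\mathbb Z^{E(H)}$ be the multiplicity vector of $G$. By Lemma~\ref{lem:edmonds} and Carath\'eodory's theorem, there are matchings $N_1,\ldots,N_p$ of $H$ with $p\le m+1$ such that
\[
x=\sum_{i=1}^p\lambda_i\one_{N_i},\qquad \sum_{i=1}^p\lambda_i=k,\qquad \lambda_1\ge\cdots\ge\lambda_p>0 .
\]
The degree of a vertex in $G$ is the total weight of the matchings that cover it. Every vertex outside $S$ has degree $k$, so it is covered by every $N_i$.

Put $\mu_i=\lambda_i-\lfloor\lambda_i\rfloor$, and let
\[
j=\sum_{i=1}^p\mu_i=k-\sum_{i=1}^p\lfloor\lambda_i\rfloor,\qquad
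z=\sum_{i=1}^p\mu_i\one_{N_i}=x-\sum_{i=1}^p\lfloor\lambda_i\rfloor\one_{N_i}.
\]
Both $j$ and $z$ are integral. Since each $\mu_i$ is less than $1$, we have $j<p\le m+1$, and so $j\le m$.

Let $M=N_1$ and $t=\lfloor\lambda_1\rfloor$. As $\lambda_1\ge k/(m+1)\ge m\sqrt n$, we get
\[
t>m\sqrt n-1\ge m(\sqrt n-1)\ge j(\sqrt n-1).
\]
By Theorem~\ref{thm:thicken}, $z+t\one_M$ is a sum of $j+t$ incidence vectors of matchings. Therefore
\[
x=(z+t\one_M)+\sum_{i=2}^p\lfloor\lambda_i\rfloor\one_{N_i}
\]
is a sum of $j+\sum_{i=1}^p\lfloor\lambda_i\rfloor=k$ incidence vectors of matchings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the underlying graph of $G$ and let $m=|E(H)|$. Since $\Delta>0$, we have $m\ge1$ and $n\ge2$. Put $k=\lceil\chi'_f(G)\rceil\ge\Delta$, and define $S$ as in Theorem~\ref{thm:general}. We check the hypotheses of that theorem in each case.

For (ii), suppose that $H^{V(H)}$ has a Petersen minor. The new vertex $a$ lies in at most one branch set. Discard that branch set, or an arbitrary one if $a$ lies in none. Since $P$ is vertex-transitive, the other nine branch sets form a $P^*$ minor of $H$, a contradiction. So $H^{V(H)}$ has no Petersen minor, and neither does its subgraph $H^S$. Applying Lemma~\ref{lem:HW} to $H^{V(H)}$ gives $m+n\le5(n+1)-9$. Hence $m+1\le4n$, and $m(m+1)\sqrt n\le16n^{5/2}\le k$.

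For (i), note that $P^*$ is a subdivision of $K_{3,3}$. Thus the planar graph $H$ has no $P^*$ minor, and as above $H^S$ has no Petersen minor. Euler's formula gives $m+1\le3n$, so $m(m+1)\sqrt n\le 9n^{5/2}\le k$.

For (iii), every odd set $X$ satisfies $2|E(G[X])|\le\Delta|X|-\Delta$. Hence $k=\Delta$ and $S=\emptyset$. Then $H^S$ is $H$ together with an isolated vertex, and has no Petersen minor. Lemma~\ref{lem:HW} gives $m+1\le5n$, so $m(m+1)\sqrt n\le25n^{5/2}\le k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
If $P^*\in\mathcal H$, then (a) fails by Theorem~\ref{thm:petersen}. If $P^*\notin\mathcal H$, then no $H\in\mathcal H$ has a $P^*$ minor. By Theorem~\ref{thm:main}(ii), a multigraph with underlying graph $H$ that is not elementary has maximum degree less than $16|V(H)|^{5/2}$. There are only finitely many such multigraphs.
\end{proof}

\section{Definitions and Preliminary Lemmas}

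This section collects the three tools used to prove Theorem~\ref{thm:thicken}.

\subsection{Switches}

Let $H$ be a graph and let $M$ be a matching of $H$.

\begin{DEF}
A subgraph $K$ of $H$ is an \emph{$M$-switch} if every vertex $v$ of $K$ satisfies the following conditions.
\begin{enumerate}[(S1)]
\item At most one edge of $E(K)\setminus M$ is incident with $v$.
\item If $M$ covers $v$, then the edge of $M$ at $v$ belongs to $K$.
\end{enumerate}
For an $M$-switch $K$, put $d_K=\one_{E(K)\setminus M}-\one_{E(K)\cap M}$.
\end{DEF}

\begin{LEM}\label{lem:switch}
If $K_1,\ldots,K_q$ are pairwise vertex-disjoint $M$-switches, where $q\ge0$, then $\one_M+d_{K_1}+\cdots+d_{K_q}$ is the incidence vector of a matching of $H$.
\end{LEM}

\begin{proof}
The vector is the incidence vector of the symmetric difference
\[
N=M\sd\big(E(K_1)\cup\cdots\cup E(K_q)\big).
\]
A vertex in no $K_i$ meets the same edges in $N$ as in $M$. A vertex of $K_i$ meets no edge of $N\cap M$ by (S2), and at most one edge of $N\setminus M$ by (S1) and disjointness.
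\end{proof}

\subsection{Cycle covers}

For a graph $J$ and $X\subseteq V(J)$, let $\partial_J(X)$ be the set of edges with exactly one end in $X$. A \emph{cycle} is a connected $2$-regular subgraph.

\begin{LEM}[Alspach, Goddyn and Zhang~\cite{AGZ}]\label{lem:AGZ}
Let $J$ be a graph with no Petersen minor, and let $w$ assign a nonnegative integer to each edge of $J$. Suppose that for every $X\subseteq V(J)$,
\begin{enumerate}[(C1)]
\item $w(\partial_J(X))$ is even, and
\item $2w(f)\le w(\partial_J(X))$ for every $f\in\partial_J(X)$.
\end{enumerate}
Then there is a list of cycles of $J$, with repetitions allowed, such that each edge $f$ lies in exactly $w(f)$ members of the list.
\end{LEM}

The proof of Lemma~\ref{lem:AGZ} in~\cite{AGZ} does not depend on the Four Color Theorem.

\subsection{Partitioning into disjoint families}

\begin{LEM}\label{lem:color}
Let $X_1,\ldots,X_q$ be nonempty subsets of an $n$-element set, not necessarily distinct, such that each element lies in at most $j$ of them. Then the list can be partitioned into at most $j\sqrt n$ classes, each consisting of pairwise disjoint sets.
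\end{LEM}

\begin{proof}
We may assume that $q\ge1$, so that $j\ge1$. Take such a partition with the least possible number $c$ of classes. No two classes can be merged, so any two classes contain a pair of intersecting sets, one from each class. Each element is common to at most $\binom j2$ pairs of sets. Hence
\[
c(c-1)\le nj(j-1).
\]
If $c>j\sqrt n$, then $c(c-1)>nj^2-j\sqrt n\ge nj(j-1)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:thicken}}

Let $J=H^S$, with new vertex $a$. We turn the fractional coloring into an integer weight on $J$ and cover that weight by cycles. We then show that every cycle of the cover gives an $M$-switch.

Fix $i$ with $1\le i\le p$. The edges of $M\sd N_i$ form vertex-disjoint paths and cycles in $H$. A vertex is an end of one of these paths exactly when it is covered by just one of $M$ and $N_i$. Both matchings cover $V(H)\setminus S$, so all these ends lie in $S$. Close each path to a cycle of $J$ by joining its two ends to $a$. Let $\mathcal C_i$ consist of these cycles together with the cycles of $M\sd N_i$. Define $w\in\mathbb R^{E(J)}$ by
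\begin{equation}\label{eq:w}
w=\sum_{i=1}^p\mu_i\sum_{C\in\mathcal C_i}\one_{E(C)} .
\end{equation}

To each $v\in V(H)$ we assign a \emph{distinguished edge} $s(v)\in E_J(v)$. If $M$ covers $v$, then $s(v)$ is the edge of $M$ at $v$. Otherwise $v\in S$, and $s(v)=av$.

\begin{CLA}\label{cla:int}
The weight $w$ is nonnegative and integral, and for $f\in E(H)$,
\begin{equation}\label{eq:wH}
w(f)=\begin{cases} z(f) & \text{if } f\notin M,\\ j-z(f) & \text{if } f\in M.\end{cases}
\end{equation}
\end{CLA}

\begin{proof}
Nonnegativity is immediate from~\eqref{eq:w}. An edge $f\in E(H)$ lies in one member of $\mathcal C_i$ if $f\in M\sd N_i$, and in none otherwise. Summing the weights $\mu_i$ gives~\eqref{eq:wH}.

For $v\in S$, the edge $av$ lies in one member of $\mathcal C_i$ if exactly one of $M$ and $N_i$ covers $v$, and in none otherwise. Hence $w(av)=j-z(E_H(v))$ if $M$ covers $v$, and $w(av)=z(E_H(v))$ if it does not. All these values are integers because $j$ and $z$ are integral.
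\end{proof}

\begin{CLA}\label{cla:tight}
For every $v\in V(H)$, we have $w(E_J(v))=2w(s(v))$ and $w(s(v))\le j$.
\end{CLA}

\begin{proof}
For each $i$, at most one member of $\mathcal C_i$ contains $v$. Suppose that $C\in\mathcal C_i$ does. We show that $s(v)\in E(C)$.

If $M$ covers $v$, then $s(v)\notin N_i$, since otherwise no edge of $M\sd N_i$ would meet $v$. So $s(v)\in M\sd N_i$, and $s(v)\in E(C)$. If $M$ does not cover $v$, then $v$ is an end of a path of $M\sd N_i$, and $s(v)=av\in E(C)$.

Thus each term of~\eqref{eq:w} that involves $v$ contributes $\mu_i$ to $w(s(v))$ and $2\mu_i$ to $w(E_J(v))$. There is at most one such term for each $i$, and $\sum_i\mu_i=j$.
\end{proof}

\begin{CLA}\label{cla:cuts}
The weight $w$ satisfies \textup{(C1)} and \textup{(C2)}.
\end{CLA}

\begin{proof}
Let $X\subseteq V(J)$. Replacing $X$ by its complement if necessary, assume that $a\notin X$. By Claims~\ref{cla:int} and~\ref{cla:tight},
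\[
w(\partial_J(X))=\sum_{v\in X}2w(s(v))-2w(E(J[X]))
\]
is even. A cycle that contains an edge $f\in\partial_J(X)$ contains at least two edges of $\partial_J(X)$. So every cycle $C$ satisfies $2\cdot\one_{E(C)}(f)\le|E(C)\cap\partial_J(X)|$. Summing these inequalities with the nonnegative coefficients in~\eqref{eq:w} gives (C2).
\end{proof}

Since $J$ has no Petersen minor, Lemma~\ref{lem:AGZ} gives cycles $C_1,\ldots,C_q$ of $J$ with
\begin{equation}\label{eq:cover}
\one_{E(C_1)}+\cdots+\one_{E(C_q)}=w .
\end{equation}
Let $K_\ell=C_\ell-a$ if $C_\ell$ contains $a$, and let $K_\ell=C_\ell$ otherwise. The lemma does not mention $M$, but Claim~\ref{cla:tight} forces its cycles to alternate.

\begin{CLA}\label{cla:alt}
Each $K_\ell$ is an $M$-switch, and each vertex of $H$ lies in at most $j$ of $K_1,\ldots,K_q$.
\end{CLA}

\begin{proof}
Let $v\in V(H)$. By~\eqref{eq:cover}, exactly $w(E_J(v))/2$ of the cycles $C_\ell$ pass through $v$, and exactly $w(s(v))$ of them contain $s(v)$. By Claim~\ref{cla:tight}, these two numbers are equal and are at most $j$. Therefore every $C_\ell$ through $v$ contains $s(v)$.

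If $M$ covers $v$, this is condition (S2). In all cases $s(v)$ is not an edge of $E(H)\setminus M$, and $C_\ell$ has only one other edge at $v$. This gives (S1).
\end{proof}

We now complete the proof. By~\eqref{eq:wH} and~\eqref{eq:cover}, the vector $\sum_\ell d_{K_\ell}$ has value $z(f)$ on each edge $f\notin M$ and value $z(f)-j$ on each edge $f\in M$. That is,
\begin{equation}\label{eq:sum}
\sum_{\ell=1}^q d_{K_\ell}=z-j\one_M .
\end{equation}

By Claim~\ref{cla:alt} and Lemma~\ref{lem:color}, the switches $K_1,\ldots,K_q$ can be partitioned into at most $j\sqrt n\le j+t$ classes, each consisting of pairwise vertex-disjoint switches. Add empty classes to obtain exactly $j+t$ classes $\mathcal K_1,\ldots,\mathcal K_{j+t}$. By Lemma~\ref{lem:switch}, for each $c$ there is a matching $M_c$ of $H$ with
\[
\one_{M_c}=\one_M+\sum_{K\in\mathcal K_c}d_K .
\]
Summing over $c$ and using~\eqref{eq:sum}, we obtain
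\[
\sum_{c=1}^{j+t}\one_{M_c}=(j+t)\one_M+z-j\one_M=z+t\one_M .
\]
This proves Theorem~\ref{thm:thicken}. \qed

\section{Proof of Theorem~\ref{thm:petersen}}

View $P$ as two disjoint $5$-cycles joined by a perfect matching $M$. Let $G$ be obtained from $P$ by giving each edge of $M$ multiplicity $r-2$. At least three edges of $P$ leave each odd vertex set, and at least one of them is in $M$. So $G$ is an $r$-graph.

\begin{CLA}\label{cla:pet}
$\chi'(G)>r$.
\end{CLA}

\begin{proof}
A perfect matching of $P$ contains an odd number of edges of $M$. It cannot contain exactly three, because its other two edges would form a $4$-cycle with the two unused edges of $M$. Hence it contains either zero or four edges outside $M$. In an edge coloring of $G$ with $r$ colors, every color class would be a perfect matching. But $G$ has ten edges outside $M$, and ten is not divisible by four.
\end{proof}

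Thus $G$ is not elementary. Now let $v\in V(G)$ and $G'=G-v$. The underlying graph of $G'$ is $P^*$, and $\Delta(G')=r$. Since $\chi'_f(G')\le\chi'_f(G)=r$, we have $\chi'_f(G')=r$.

Suppose that $G'$ has an edge coloring with $r$ colors. It has nine vertices and $4r$ edges, so each color is missing at exactly one vertex. The number of colors missing at a vertex $u$ equals the number of edges of $G$ between $u$ and $v$. Assigning those colors to those edges colors $G$ properly with $r$ colors, contrary to Claim~\ref{cla:pet}. So $G'$ is not elementary. \qed

\end{document}
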